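\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\bf\large How Light Can the Kaluza-Klein W and Z Be\\[.2cm]
in a General Warped Geometry?}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
The $W$ boson mass is shifted in warped models with the standard model gauge
fields in the bulk and the Higgs field on the TeV-brane. We prove a sharp lower
bound on this shift. It holds at tree level for every five-dimensional warp
factor allowed by the null energy condition, for arbitrary fermion profiles, and
to all orders in the Higgs expectation value. For a given Kaluza-Klein mass and
length of the extra dimension, the limiting case is the Randall-Sundrum geometry
with leptons on the Planck-brane. If the length is at most 44 reduced Planck
lengths, the measured $W$ mass requires the first excitations of the $W$ and $Z$
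to be heavier than 20 TeV (95\% C.L.) throughout this class of models. For a bulk
Higgs field that grows at least as fast as the inverse square of the warp factor,
a leading order bound of about 11 TeV holds in the same geometries.
\end{abstract}
\end{titlepage}

\section{Introduction}

The Randall-Sundrum (RS) model \cite{RS} explains the smallness of the weak
scale by a gravitational redshift. Space-time has the line element
\begin{equation}\label{metric}
ds^2=dy^2+e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu ,\qquad
0\le y\le y_1,\qquad \sigma(0)=0,
\end{equation}
with $\sigma=ky$. It ends on the Planck-brane at $y=0$ and on the TeV-brane at
$y=y_1=\pi R$. If the gauge fields \cite{gauge} and fermions \cite{ferm} of the
standard model (SM) propagate in the bulk, each has a tower of Kaluza-Klein (KK)
excitations, which affect electroweak observables at tree level.

For a Higgs field on the TeV-brane, Huber, Lee and Shafi \cite{HLS} concluded
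that the first excited $W$ and $Z$ must be heavier than about 10 TeV, or 7 TeV
under optimistic assumptions. The analysis has since been refined many times
\cite{CET,CGHNP,Q,DH,ISV}. For light fermions near the Planck-brane, the
strongest limits we know of are 15 TeV for a brane Higgs and 8 TeV for a bulk
Higgs \cite{DH}. Particular other placements of the fermions are more
constrained \cite{HLS,Burdman}.

All these numbers assume $\sigma=ky$. The fields that stabilize the radius
\cite{GW} deform the metric, however, and the deformation need not be small.
Delgado and Falkowski \cite{DF} derived the leading electroweak corrections for
a general $\sigma$. They argued that the corrections stay large whenever the
hierarchy problem is solved, but stressed that the argument is heuristic and
admits counterexamples. Archer and Huber \cite{AH} came to a similar conclusion.
With a bulk Higgs, on the other hand, Cabrer, von Gersdorff and Quir\'os
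\cite{CGQ} found deformed metrics for which the limit dropped to about 1 TeV.
To our knowledge, no bound has been established that holds uniformly over
geometries and fermion locations.

In this letter we derive such a bound. For a brane Higgs we obtain an inequality
for the $W$ mass which contains no fermion parameters and involves no expansion
in the inverse KK mass. We then prove that its right-hand side is minimized by
the RS metric among all metrics that obey the null energy condition. With the
2026 average of the $W$ mass and an extra dimension of the usual length, we find
that the KK gauge bosons are heavier than 20 TeV. We also extend the argument to
a bulk Higgs, and identify a condition that models like those of
ref.~\cite{CGQ} have to violate.

\section{Kaluza-Klein modes in a general background}

We take $\sigma$ to be continuous. Contracting the Einstein tensor of the metric
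(\ref{metric}) with the null vector $n^M=(e^\sigma,0,0,0,1)$ gives
$G_{MN}n^Mn^N=3\,d^2\sigma/dy^2$. The null energy condition therefore states
that $\sigma$ is {\em convex} \cite{FGPW}. We impose it only between the branes,
so the TeV-brane may have negative tension. The condition is satisfied by any
number of minimally coupled scalars with arbitrary potential and back-reaction,
and by intermediate branes of positive tension. It is not needed until
section~\ref{geom}.

The gauge sector is that of ref.~\cite{HLS}. The $SU(2)\times U(1)$ fields have
standard bulk kinetic terms with constant couplings, and no brane kinetic terms.
We define
\begin{equation}
t=y/y_1,\qquad r(t)=y_1^2\,e^{2\sigma},
\end{equation}
and denote $d/dt$ by a prime. Integrals run over $0\le t\le1$ unless indicated
otherwise. Before electroweak symmetry breaking the wave functions satisfy
\begin{equation}\label{modes}
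-(f_n'/r)'=m_n^2f_n,\qquad f_n'(0)=f_n'(1)=0,\qquad \int f_n^2\,dt=1 .
\end{equation}
The zero mode is $f_0=1$, and its couplings are called $g_2$ and $g_1$. The
photon is not affected by the Higgs field. Hence
$4\pi\alpha=g_2^2\sin^2\theta_5$ with $\tan\theta_5=g_1/g_2$, and $m_1$ is the
mass of the first excited photon.

A Higgs field on the TeV-brane, with redshifted expectation value $v$, gives the
$W$ and $Z$ towers the squared mass matrices
$m_n^2\delta_{nl}+\lambda_Vf_n(1)f_l(1)$, where
\begin{equation}
\lambda_W=g_2^2v^2/4,\qquad \lambda_Z=\lambda_W/\cos^2\theta_5 .
\end{equation}
The perturbation has rank one, so the exact eigenvalue equation is
\begin{equation}\label{eigen}
\frac1{\lambda_V}=\frac1{M_V^2}-\Sigma(M_V^2),\qquad
\Sigma(s)=\sum_{n\ge1}\frac{f_n(1)^2}{m_n^2-s}.
\end{equation}
On $0\le s<m_1^2$ the function $\Sigma$ is positive and increasing. It diverges
at the upper end, since $f_1(1)$ and $f_1'(1)$ cannot both vanish. Each tower
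thus has exactly one state below $m_1$, which is the observed $W$ or $Z$. All
other states lie above $m_1$, so it is enough to bound $m_1$ from below.

We need two quantities at zero momentum. By completeness, the function
$G(t)=\sum_{n\ge1}f_n(t)f_n(1)/m_n^2$ obeys $(G'/r)'=1$ for $t<1$, with
$G'(0)=0$ and $\int G\,dt=0$. Hence $G'=rt$, and an integration by parts gives
\begin{equation}\label{Sigma0}
\Sigma(0)=G(1)=\int t\,G'\,dt=\int r\,t^2\,dt .
\end{equation}
The propagator of the full $W$ tower satisfies $-(D'/r)'=\delta(t-\bar t)$, with
$D'=0$ at $t=0$ and $D'/r=-\lambda_WD$ at $t=1$. The solution is
\begin{equation}\label{prop}
D(t,\bar t)=\frac1{\lambda_W}+\int_{\max(t,\bar t)}^1 r(s)\,ds .
\end{equation}
Formulas of this type are known from refs.~\cite{DF,AH,CGQ}, and the exact RS
propagator can be found in ref.~\cite{Hahn}.

\section{The $W$ mass and muon decay}\label{muon}

We measure the departure from the SM by the quantity $\epsilon$, defined at tree
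level through
\begin{equation}\label{eps}
M_W^2s_W^2=\frac{\pi\alpha}{\sqrt2\,G_F}\,(1-\epsilon),\qquad
s_W^2=1-c_W^2=1-\frac{M_W^2}{M_Z^2}.
\end{equation}
Thus $-\epsilon$ is the KK contribution to the usual $\Delta r$ \cite{Sirlin}.
The advantage of this choice is that fermions enter only through the Fermi
constant. We compute $G_F$ from the left-handed charged current amplitude for
muon decay.\footnote{As is customary, we drop terms suppressed by the light
lepton masses. We also drop neutral current amplitudes, which require a
$\mu$--$e$ transition of the kind severely limited by $\mu\to3e$.}

Let $\chi_e$, $\chi_\mu$ and $\chi_i$ be the left-handed $SU(2)$ doublet
components of the exact wave functions of the electron, the muon and the light
neutrinos $\nu_i$. They are vectors in flavor space, rescaled so that the
normalization measure is $dt$. The full wave functions may also have singlet
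components, so we allow for flavor mixing as well as mixing with KK fermions.
For $a=e,\mu$ we set
\begin{equation}
\Omega_{ai}(t)=\int_0^t\chi_a^\dagger(s)\,\chi_i(s)\,ds .
\end{equation}
This is the scalar product of the wave function of $\nu_i$ with a vector of norm
at most one, namely $\chi_a$ restricted to $[0,t]$. The neutrino wave functions
are orthonormal, so Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_i|\Omega_{ai}(t)|^2\le1 .
\end{equation}
Folding the propagator (\ref{prop}) with the two lepton currents, we find that
the amplitude for $\mu\to e\bar\nu_i\nu_j$ is proportional to
\begin{equation}
{\cal A}_{ij}=\frac{\Omega_{ei}(1)\,\Omega^*_{\mu j}(1)}{\lambda_W}
+\int r\,\Omega_{ei}\,\Omega_{\mu j}^*\,dt .
\end{equation}
The neutrinos are not observed, so $4\sqrt2\,G_F=g_2^2{\cal A}$ with
${\cal A}^2=\sum_{ij}|{\cal A}_{ij}|^2$. The triangle inequality and
eq.~(\ref{bessel}) imply
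\begin{equation}\label{GF}
{\cal A}\le\frac1{\lambda_W}+\int r\,dt .
\end{equation}
Equality holds for lepton doublets on the Planck-brane.

We now use $\sin^2\theta_5=1-\lambda_W/\lambda_Z$ to write eq.~(\ref{eps}) as
\begin{equation}\label{exact}
1-\epsilon=M_W^2s_W^2\,
\frac{\lambda_W^{-1}\,{\cal A}}{\lambda_W^{-1}-\lambda_Z^{-1}} .
\end{equation}
Let $\beta=M_W^2\int rt^2dt$ and $\gamma=M_W^2\int r\,dt$, so that
$0<\beta<\gamma$. Since $\Sigma$ is increasing, eqs.~(\ref{eigen}) and
(\ref{Sigma0}) give
\begin{align}
\lambda_W^{-1}-\lambda_Z^{-1}&=\frac{s_W^2}{M_W^2}+\Sigma(M_Z^2)-\Sigma(M_W^2)
\ \ge\ \frac{s_W^2}{M_W^2},\\
0<M_W^2\lambda_W^{-1}&=1-M_W^2\Sigma(M_W^2)\ \le\ 1-\beta .
\end{align}
Inserting these relations and eq.~(\ref{GF}) into eq.~(\ref{exact}), we obtain
\begin{equation}
1-\epsilon\le(1-\beta)(1-\beta+\gamma)
=1-(2\beta-\gamma)-\beta(\gamma-\beta).
\end{equation}
As $\beta(\gamma-\beta)$ is positive, it follows that
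\begin{equation}\label{first}
\epsilon\ \ge\ M_W^2\int r\,w\,dt,\qquad w(t)=2t^2-1 .
\end{equation}
This inequality holds for every metric, every choice of fermion profiles and
every value of $v$. For leptons on the Planck-brane it is an equality at leading
order in the KK corrections.

That case provides a check. The corrections are then oblique, and eq.~(3.11) of
the second paper in ref.~\cite{CGQ} reads $\alpha T=s_W^2M_Z^2\int r\,dt$,
$\alpha S=8s_W^2M_W^2\int r(1-t)\,dt$ and $W=Y=M_W^2\int r(1-t)^2dt$. The
standard relation $\epsilon=(c_W^2/s_W^2)\alpha T-\alpha S/(2s_W^2)+W+Y$
\cite{BPRS} reproduces the right-hand side of eq.~(\ref{first}).

\section{Comparing geometries}\label{geom}

The weight $w$ changes sign, so eq.~(\ref{first}) alone does not even show that
$\epsilon$ is positive. We have to relate the integral to $m_1$. By
eq.~(\ref{modes}), the map $f_n\to f_n'/r$ takes the massive modes one-to-one to
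the eigenfunctions of $-\phi''=m^2r\phi$ with Dirichlet boundary conditions. The
first KK mode corresponds to the ground state of this problem, which has no
nodes. With $q=m_1^2r$ there is therefore a function $\phi$ such that
\begin{equation}\label{string}
\phi''+q\phi=0,\qquad \phi(0)=\phi(1)=0,\qquad
\phi>0\quad\mbox{for }0<t<1 .
\end{equation}
Note that $q(0)=(m_1y_1)^2$. The small number $m_1y_1$ will be our measure of
the hierarchy.

As a reference we take an RS slice with $ky_1=L\ge1$, and mark its quantities
with a star. Its first KK mass is $x_Lke^{-L}$, where $x_L$ is the smallest
positive root of \cite{gauge}
\begin{equation}\label{root}
J_0(x)\,Y_0(xe^{-L})=Y_0(x)\,J_0(xe^{-L}).
\end{equation}
Thus $q_*=\xi(L)^2e^{2Lt}$ with $\xi(L)=x_LLe^{-L}$, and
\begin{equation}\label{C}
C(L)\equiv\int q_*w\,dt=\frac{x_L^2}{2L}
\left[(L-1)^2+(L^2-1)e^{-2L}\right]\ \ge\ 0 .
\end{equation}
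We claim that {\em if $\sigma$ is convex and $m_1y_1\le\xi(L)$, then}
\begin{equation}\label{second}
\int q\,w\,dt\ \ge\ C(L),
\end{equation}
{\em with equality only for $q=q_*$.}

The proof counts sign changes, a method familiar from work on eigenvalue gaps
\cite{gap}.\footnote{Energy conditions have also been used, with different
methods, to bound spin-two KK masses \cite{DDMT}.} We multiply
eq.~(\ref{string}) by $\phi_*$, subtract the same expression with the two
geometries interchanged, and integrate. The result is
\begin{equation}\label{wronski}
\int(q-q_*)\,\phi\,\phi_*\,dt=0 .
\end{equation}
The function $d=\ln(q/q_*)$ differs from $2\sigma$ by a linear function, so it
is convex. By assumption $d(0)\le0$. The set on which $d\le0$ is therefore an
interval $[0,t_0]$. If $t_0=1$, eq.~(\ref{wronski}) forces $q=q_*$. Otherwise
$d(t_0)=0$, and by convexity $d$ is positive and strictly increasing for
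$t>t_0$. We distinguish two cases, according to the position of $t_0$ relative
to the zero $t_c=1/\sqrt2$ of $w$.

Suppose first that $t_0\ge t_c$, and consider on $0<t<1$ the function
\begin{equation}
F(t)=\frac{w}{\phi\,\phi_*}
=\left(2-\frac1{t^2}\right)\frac{t}{\phi}\;\frac{t}{\phi_*}.
\end{equation}
By eq.~(\ref{string}), $\phi$ and $\phi_*$ are concave and vanish at the origin.
Hence $t/\phi$ and $t/\phi_*$ are positive and non-decreasing. It follows that
$F$ is negative below $t_c$, and non-negative and strictly increasing from $t_c$
on. So $F-F(t_0)$ is negative for $t<t_0$ and positive for $t>t_0$, matching the
sign change of $q-q_*$. With eq.~(\ref{wronski}) we obtain
\begin{equation}
\int(q-q_*)\,w\,dt=\int(q-q_*)\,[F-F(t_0)]\,\phi\,\phi_*\,dt>0 .
\end{equation}

Now suppose that $t_0<t_c$. On $[0,t_0]$ we have $q-q_*\le0$ and $w<0$, so this
interval gives a non-negative contribution to $\int(q-q_*)w\,dt$. On $[t_0,1]$
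we write $q-q_*=\eta\,q_*$, where $\eta=e^d-1$ is non-negative and strictly
increasing. There $\eta-\eta(t_c)$ has the same sign as $w$, and so
\begin{equation}
\int_{t_0}^1\eta\,q_*w\,dt>\eta(t_c)\int_{t_0}^1q_*w\,dt
\ge\eta(t_c)\,C(L)\ge0 .
\end{equation}
The second step again uses $w<0$ on $[0,t_0]$. This proves eq.~(\ref{second}).

Combining eqs.~(\ref{first}) and (\ref{second}) we arrive at our main result.
{\em In any background obeying the null energy condition, for any fermion
profiles, and for any $L\ge1$ with $m_1y_1\le\xi(L)$,}
\begin{equation}\label{main}
\epsilon\ \ge\ C(L)\,\frac{M_W^2}{m_1^2}\ \ge\
\frac{x_L^2(L-1)^2}{2L}\,\frac{M_W^2}{m_1^2}.
\end{equation}
The constant $C(L)$ cannot be increased, because the RS model with leptons on
the Planck-brane attains it as $M_W/m_1\to0$.

Convexity cannot be dropped either. Let $\sigma$ rise by a large amount within a
very thin layer at the Planck-brane, and continue with $\sigma'=1$. Then
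$m_1y_1$ is as small as we like. But as the layer shrinks, $\int qw\,dt$ tends
to $C(1)=0$. Counterexamples of the kind anticipated in refs.~\cite{DF,AH} thus
exist, and eq.~(\ref{main}) shows that they require matter which violates the
null energy condition.

\section{A Higgs field in the bulk}\label{bulk}

We now let the Higgs expectation value have a profile $h(t)\ge0$, and assume
that
\begin{equation}\label{hcond}
h\,e^{-2\sigma}\quad\mbox{is non-decreasing.}
\end{equation}
In the RS metric with $h\propto e^{aky}$ this means $a\ge2$, the usual condition
for solving the hierarchy problem \cite{Q,DH}. In this section only, we work to
first order in the KK corrections. Fermion mixing is then an additive effect,
which by eq.~(\ref{bessel}) can only lower $G_F$ and raise $\epsilon$. We may
therefore omit it.

Let $\Omega_h$, $\Omega_e$ and $\Omega_\mu$ be the integrals from $0$ to $t$ of
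the normalized densities $\omega_h\propto e^{-2\sigma}h^2$,
$\omega_e=|\chi_e|^2$ and $\omega_\mu=|\chi_\mu|^2$. KK exchange between two such
densities is described by \cite{CGQ}
\begin{equation}
\alpha_{ab}=\sum_{n\ge1}\frac{\int\omega_af_n\,dt\,\int\omega_bf_n\,dt}{m_n^2}
=\int r\,(\Omega_a-t)(\Omega_b-t)\,dt .
\end{equation}
Perturbation theory gives $\lambda_V^{-1}=M_V^{-2}-\alpha_{hh}$, and it
multiplies the coupling of the $W$ to lepton $a$ by $1-M_W^2\alpha_{ha}$. Adding
direct KK exchange, we have
${\cal A}=\lambda_W^{-1}+\alpha_{hh}-\alpha_{he}-\alpha_{h\mu}+\alpha_{e\mu}$.
We set $u=1-\Omega_h$, $\tau=1-t$ and $\|f\|^2=\int qf^2dt$.
Eq.~(\ref{exact}) then becomes
\begin{equation}\label{epsbulk}
\frac{m_1^2}{M_W^2}\,\epsilon=2\|u-\tau\|^2
-\int q\,(\Omega_e-\Omega_h)(\Omega_\mu-\Omega_h)\,dt .
\end{equation}
We take $\sigma$ convex and $m_1y_1\le\xi(L)$, now with $L\ge6$. Let
$N=\int q\,dt$, $p=q/N$ and $P(t)=\int_0^tp\,ds$. Since $w\le1$,
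eq.~(\ref{second}) gives $N\ge C(L)$. Three further estimates are needed.

The first concerns the Higgs profile. By eq.~(\ref{hcond}) the ratio
$\omega_h/p$ is non-decreasing. Both densities are normalized, so
$\Omega_h\le P$, and
\begin{equation}\label{third}
\|\Omega_h\|^2\le N\int_0^1P^2dP=\frac N3=N\int_0^1(1-P)^2dP\le\|u\|^2 .
\end{equation}

The second removes the leptons. For a lepton located at the point $s$,
\begin{equation}
\|\Omega_a-\Omega_h\|^2=\int_0^sq\,\Omega_h^2\,dt+\int_s^1q\,u^2\,dt .
\end{equation}
The derivative with respect to $s$ is $q(2\Omega_h-1)$, which changes sign once,
from negative to positive. The maximum is therefore at $s=0$ or $s=1$, and by
eq.~(\ref{third}) it equals $\|u\|^2$. Any profile is an average of point-like
ones, so $\|\Omega_a-\Omega_h\|\le\|u\|$ in general. By the Cauchy-Schwarz
inequality, the last integral in eq.~(\ref{epsbulk}) is at most $\|u\|^2$.

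The third controls $\tau$. Let $\tilde p$ be the normalized density proportional
to $e^{2(L-1)t}$. Since $L^3/(L-1)^3<e^2$,
\begin{equation}
p(0)\le\frac{\xi(L)^2}{C(L)}\le\frac{2L^3e^{-2L}}{(L-1)^2}
<2(L-1)e^{-2(L-1)}<\tilde p(0).
\end{equation}
The function $\ln(p/\tilde p)$ is convex, so $p-\tilde p$ changes sign once,
from negative to positive. Its integral vanishes and $\tau^2$ is decreasing.
Hence
\begin{equation}
\|\tau\|^2\le N\int\tilde p\,\tau^2dt\le\frac{N}{2(L-1)^2}.
\end{equation}

The right-hand side of eq.~(\ref{epsbulk}) is thus at least
$2\|u-\tau\|^2-\|u\|^2\ge\|u\|(\|u\|-4\|\tau\|)$, and we conclude that
\begin{equation}\label{mainbulk}
\epsilon\ \ge\ C_h(L)\,\frac{M_W^2}{m_1^2},\qquad
C_h(L)=\frac{C(L)}3\left(1-\frac{2\sqrt6}{L-1}\right).
\end{equation}
For the RS metric, a bulk Higgs is known to lower the mass bound by a factor of
about $\sqrt3$ \cite{CGQ3}. Eq.~(\ref{mainbulk}) shows that, under the condition
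(\ref{hcond}), other metrics and fermion profiles gain almost nothing more.
Indeed, the RS model with $a=2$ and Planck-brane leptons has the coefficient
$\frac12x_L^2(L/3-3/2+1/L)$, up to exponentially small terms. At $L=33$ this is
28.7, while $C_h=26.3$.

\section{Numerical analysis}

As in refs.~\cite{HLS,DH}, we keep the SM radiative corrections and treat the KK
states at tree level. At fixed $\alpha$, $G_F$ and $M_Z$, eq.~(\ref{eps}) gives
for small $\epsilon$
\begin{equation}
\Delta M_W\equiv M_W-M_W^{\rm SM}
=\frac{M_W}2\,\frac{s_W^2}{c_W^2-s_W^2}\,\epsilon
=16.2\ {\rm GeV}\times\epsilon ,
\end{equation}
where $s_W^2=0.2235$. From ref.~\cite{Gfitter} we take the May 2026 average of
the ATLAS, CMS, LHCb, D0 and LEP measurements, and the SM prediction:
\begin{equation}
M_W=80.3625\pm0.0077\ {\rm GeV},\qquad
M_W^{\rm SM}=80.3558\pm0.0061\ {\rm GeV}.
\end{equation}
The average omits the CDF result, which differs from the others by almost
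$4\sigma$. The prediction is essentially fixed by the direct determinations of
$M_Z$, $m_t$, $M_H$, $\Delta\alpha_{\rm had}$ and $\alpha_s$, and we ignore the
small pull of the other observables in the fit. We obtain
$\Delta M_W=6.7\pm9.8$ MeV. The one-sided 95\% C.L.\ limit is
$\Delta M_W<22.9$ MeV, or $\epsilon<\epsilon_{\max}=1.41\times10^{-3}$.

For a given $L$ we define $m_{\min}=M_W\sqrt{C(L)/\epsilon_{\max}}$. Consider
any model with $1/y_1\ge m_{\min}/\xi(L)$. If it had $m_1<m_{\min}$, it would
satisfy $m_1y_1\le\xi(L)$, and eq.~(\ref{main}) would give
$\epsilon>\epsilon_{\max}$. All such masses are therefore excluded. The same
reasoning applies to eq.~(\ref{mainbulk}).

The results are listed in table~\ref{tab}. They can be checked by hand.
Expanding eq.~(\ref{root}) about the first zero of $J_0$ gives, to the accuracy
shown,
\begin{equation}
x_L\simeq2.4048+0.983\,\arctan\frac{\pi/2}{L-\ln(x_L/2)-0.5772}.
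\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{ccccc|c|cc}
$L$&$x_L$&$\xi$&$C$&$C_h$&$1/y_1$ [GeV]&\multicolumn{2}{c}{$m_1$ [TeV] above}\\
&&&&&at least&brane Higgs&bulk Higgs\\ \hline
33&2.453&$3.77\times10^{-13}$&93.3&26.3&$5.5\times10^{16}$&20.6&10.9\\
26&2.466&$3.28\times10^{-10}$&73.1&19.6&$5.6\times10^{13}$&18.2&9.4\\
15&2.513&$1.15\times10^{-5}$&41.3&8.9&$1.2\times10^{9}$&13.7&6.3\\
7&2.651&$1.69\times10^{-2}$&18.1&1.1&$5.4\times10^{5}$&9.0&2.2
\end{tabular}
\caption{Lower bounds on the first KK mass at 95\% C.L. Each row holds for all
convex $\sigma$ with the stated proper length, and for all fermion profiles. The
last column assumes eq.~(\ref{hcond}).}
\label{tab}
\end{table}

The first row covers $y_1\le44/\overline M_{\rm Pl}$, with
$\overline M_{\rm Pl}=2.44\times10^{18}$ GeV. For a brane Higgs it gives
\begin{equation}
M_W^{(1)},\ M_Z^{(1)}>m_1>20.6\ {\rm TeV}.
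\end{equation}
This includes the RS model with $k$ equal to the 5D Planck mass $M_5$, for which
ref.~\cite{HLS} found 11.1 TeV. The second row includes $k=M_5/100$, where the
bound rises from 10.3 to 18.2 TeV. The remaining rows apply to models that
address only part of the hierarchy \cite{DPS}. A two-sided 95\% interval would
change 20.6 TeV to 19.4 TeV.

For the RS metric with Planck-brane fermions, the increase over the 15 TeV of
ref.~\cite{DH} reflects the data used. What is new is that no other convex warp
factor, no placement of the fermions and no effect of higher order in $v$ can
weaken the limit.

\section{Discussion and summary}

Eq.~(\ref{main}) implies that all the brane Higgs models considered here predict
a $W$ mass above the SM value. For the first row of table~\ref{tab}, KK states
at 7 TeV would raise it by about 200 MeV or more. The optimistic scenario of
ref.~\cite{HLS} is thus closed in every such geometry. Even at 15 TeV the shift
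is at least 43 MeV, which is $3.7\sigma$ above the measured value. If the allowed
shift were reduced to 1 MeV at a future lepton collider, the bound would
approach 100 TeV.

Our inequalities are tree level statements, like the earlier limits we have
compared with. They leave out KK loops, higher-dimensional operators in the 5D
action \cite{DH}, and the running of the induced operators down to the weak
scale \cite{HS}. As a rough estimate, top quark logarithms can change $\epsilon$
by a fraction $(3y_t^2/4\pi^2)\ln(m_1/m_t)\sim0.3$, and hence the mass limits by
some 15 percent. We have not computed these effects.

The assumptions of the proof also show what a model with lighter KK states must
contain. It can have a smaller hierarchy \cite{DPS}, a custodial gauge group
\cite{ADMS}, brane kinetic terms \cite{BKT}, modified bulk kinetic terms
\cite{RR} or further dimensions \cite{AH}. With the minimal gauge sector and the
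full hierarchy, tree level masses below about 11 TeV require a violation of
either the null energy condition or eq.~(\ref{hcond}). The models of
ref.~\cite{CGQ} take the second route. Their Higgs profile remains exponential
in $y$ while $\sigma$ steepens near the TeV-brane.

To summarize, among all warped geometries with a convex $\sigma$ and a Higgs
field on the TeV-brane, the RS model with Planck-brane leptons is the least
constrained by the $W$ mass. For an extra dimension of the usual length, present
data put the KK excitations of the $W$ and $Z$ above 20 TeV in this whole class,
beyond the reach of the LHC.

\end{document}
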